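\documentclass[leqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[all]{xy}

\newcommand{\Cat}{\mathsf{Cat}}
\newcommand{\Ps}{\mathsf{Ps}}
\newcommand{\Ta}{\mathsf{Ta}_2}
\newcommand{\WGDbl}{\mathsf{WGDbl}}
\newcommand{\NHom}{\mathsf{Bicat}_{\mathrm{icon}}}
\newcommand{\ps}{\mathrm{ps}}
\newcommand{\dop}{\Delta^{\mathrm{op}}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\pro}[3]{#1\times_{#2}\overset{#3}{\cdots}\times_{#2}#1}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{thma}{Theorem A}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Surjective Equivalences and Weakly Globular Double Categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This paper gives an elementary proof of the theorem of Paoli and Pronk that weakly
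globular double categories are biequivalent to Tamsamani weak 2-categories. One
direction adds isomorphic copies of simplices and the other deletes such copies;
no strictification or coherence theorem is used.
\end{abstract}

\maketitle

\section{Introduction}

In this paper we give a short, self-contained proof of the main theorem of Paoli
and Pronk \cite{PP}, which compares two models of weak 2-categories. The proof
consists of one lemma and two explicit constructions on simplicial objects in $\Cat$.

\subsection{Weak globularity}
A strict 2-category can be encoded as a functor $X\colon\dop\to\Cat$ with two
properties: $X_0$ is discrete, and the Segal maps are isomorphisms. Tamsamani
\cite{Tam} kept the first property and allowed the Segal maps to be equivalences.
Lack and Paoli \cite{LP} showed that the resulting structures are biequivalent to
bicategories. The weakly globular double categories of \cite{PP} keep the second
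property instead. Their $X_0$ is only equivalent to a discrete category $X_0^d$,
and the Segal maps taken over $X_0^d$ are required to be equivalences.

With pseudo-natural transformations and modifications, the two models form
2-categories $(\Ta)_{\ps}$ and $(\WGDbl)_{\ps}$. The following is
\cite[Theorem A]{PP} (see also \cite{PP1}), and we prove it as
Theorem \ref{main} below.

\begin{thma}
The 2-categories $(\WGDbl)_{\ps}$ and $(\Ta)_{\ps}$ are biequivalent.
\end{thma}

Theorems B and C of \cite{PP} concern an application to categories of fractions,
later developed in \cite{PP2}, and are not treated here.

\subsection{Rigidification}
In \cite{PP}, a Tamsamani weak 2-category is turned into a double category in three
steps. Transport of structure \cite{KL} replaces it by a pseudo-functor with
invertible Segal maps. Power's coherence theorem for pseudo-algebras over a 2-monad
\cite{Pow} makes this pseudo-functor strict. A computation with free algebras then
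shows that the Segal maps are still invertible. Paoli's later accounts
\cite{Pbook,Punits} also pass through a pseudo-functor and its strictification.
Alternatively one can pass to a bicategory and then to a strict 2-category, but this
needs both the comparison theorem of \cite{LP} and coherence for bicategories.

We never leave the strict simplicial objects. A $k$-simplex of our double category
$QX$ is a simplex of $X$ with $k+1$ marked vertices. The formula is the one in
Power's construction, and it is modelled on the marked paths of \cite[\S5.3]{PP}.
The simplification is that it can be applied to $X$ itself. The Segal maps of $QX$
are then bijective on objects by inspection, and fully faithful because those of $X$
are. This replaces all three steps.

\subsection{Discretization}
For the other direction, \cite{PP} replaces $X_0$ by $X_0^d$ and leaves the higher
levels alone. This depends on a section of $X_0\to X_0^d$, and in \cite{Pn} a further
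replacement functor is introduced to make such sections functorial. Moreover, the
resulting operators satisfy the simplicial identities only up to isomorphism
(Remark \ref{naive}), so an additional step is needed to reach $\Ta$.

We instead delete the redundant objects of $X_0$ together with their degeneracies in
every dimension. This gives a strict simplicial object $DX$ and a strict map
$X\to DX$. It is an explicit model for the pushout of $X_0\to X_0^d$ along the
degeneracies. That pushout is not new: for simplicial spaces it is the reduction
functor in Bergner \cite[\S4]{Ber}, and Blanc and Paoli \cite[\S5]{BP} use it as an
auxiliary object to show that their discretization of weakly globular $n$-fold
groupoids preserves homotopy types. Here it serves as the discretization itself,
and we construct it without using colimits.

\subsection{Outline of the paper}
Section \ref{surj} contains the definitions and the lemma. We construct $Q$ in
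Section \ref{rigid}. In Section \ref{discr} we construct $D$ and prove Theorem A.
Up to that point no result from the papers cited above is used.
Section \ref{appl} derives consequences for bicategories and for homotopy 2-types.

\section{Surjective equivalences of simplicial objects}\label{surj}

In this section we describe both models inside one 2-category of simplicial objects.
We then single out a class of maps that are equivalences in this 2-category and that
preserve and reflect weak globularity.

\subsection{The two models}
By a \emph{simplicial object} we mean a strict functor $X\colon\dop\to\Cat$. For
$\theta\colon[l]\to[k]$ we write $\theta^*\colon X_k\to X_l$ for $X(\theta)$. A
\emph{strict map} is a natural transformation. Let $\Ps$ be the 2-category of
simplicial objects, pseudo-natural transformations and modifications. We use the
axiom of choice freely.

Let $X_0^d$ be the discrete category of connected components of $X_0$, and let
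$\gamma\colon X_0\to X_0^d$ be the projection. For $a,b\in X_0^d$, let $X_{(a,b)}$ be
the full subcategory of $X_1$ on the edges with source in $a$ and target in $b$; the
category $X_1$ is the coproduct of these. For $k\geq2$, restriction to the edges
$\{j-1,j\}$ of $[k]$ defines the \emph{Segal map}
\[
\eta_k\colon X_k\longrightarrow\pro{X_1}{X_0}{k}
\]
and the \emph{induced Segal map}
\begin{equation}\label{induced}
\hat\eta_k\colon X_k\longrightarrow\pro{X_1}{X_0^d}{k}
=\coprod_{a_0,\dots,a_k\in X_0^d}\ \prod_{j=1}^k X_{(a_{j-1},a_j)}.
\end{equation}
Thus $\hat\eta_k$ is $\eta_k$ followed by the inclusion of a subcategory.

\begin{definition}\label{models}
A simplicial object $X$ is \emph{weakly globular} if $\gamma$ and all the
$\hat\eta_k$ are equivalences of categories. A weakly globular $X$ is
\begin{itemize}
\item[a)] a \emph{Tamsamani weak 2-category} if $X_0$ is discrete;
\item[b)] a \emph{weakly globular double category} if all the $\eta_k$ are isomorphisms.
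\end{itemize}
These span full sub-2-categories $(\Ta)_{\ps}$ and $(\WGDbl)_{\ps}$ of $\Ps$. We write
$\Ta$ and $\WGDbl$ for the corresponding categories of strict maps.
\end{definition}

Up to isomorphism, the simplicial objects with invertible Segal maps are the
horizontal nerves of strict double categories. The pseudo-functors and vertical
transformations of \cite[\S4]{PP} are the pseudo-natural transformations and
modifications of these nerves. So the two 2-categories just defined are those of
Theorem A. Weakly globular simplicial objects are called weakly globular Tamsamani
2-categories in \cite{Pbook}.

\subsection{Surjective equivalences}
We call a strict map $p\colon X\to Y$ a \emph{surjective equivalence} if every $p_k$
is fully faithful and surjective on objects.

\begin{lemma}\label{lemma}
Let $p\colon X\to Y$ be a surjective equivalence.
\begin{itemize}
\item[a)] $X$ is weakly globular if and only if $Y$ is.
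\item[b)] $p$ is an equivalence in $\Ps$. More precisely, there are
$t\colon Y\to X$ in $\Ps$ with $pt=\id$, and an invertible modification
$u\colon tp\Rightarrow\id$ such that $pu$ and $ut$ are identities.
\end{itemize}
\end{lemma}

\begin{proof}
a) The equivalence $p_0$ identifies $X_0^d$ with $Y_0^d$, and then
$\gamma_X=\gamma_Yp_0$. So $\gamma_X$ is an equivalence if and only if $\gamma_Y$ is.
Since $X_{(a,b)}$ is the inverse image of $Y_{(a,b)}$ under $p_1$, the functors
$X_{(a,b)}\to Y_{(a,b)}$ are equivalences. By \eqref{induced}, both vertical maps in
the commutative square
\[
\xymatrix{
X_k\ar[r]^-{\hat\eta_k}\ar[d]_{p_k}&\pro{X_1}{X_0^d}{k}\ar[d]^{(p_1,\dots,p_1)}\\
Y_k\ar[r]_-{\hat\eta_k}&\pro{Y_1}{Y_0^d}{k}}
\]
are equivalences. Hence the top map is an equivalence if and only if the bottom one is.

b) Choose a section of each $p_k$ on objects. As $p_k$ is fully faithful, this extends
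uniquely to a functor $t_k$ with $p_kt_k=\id$. For $\theta\colon[l]\to[k]$ we have
$p_l\theta^*t_k=\theta^*=p_lt_l\theta^*$, and also $p_kt_kp_k=p_k$. By full
faithfulness again, there are unique natural isomorphisms
\[
t_\theta\colon\theta^*t_k\Rightarrow t_l\theta^*,\qquad u_k\colon t_kp_k\Rightarrow\id
\]
such that $p_lt_\theta$ and $p_ku_k$ are identities. The equations still required are
\[
t_{\id}=\id,\qquad
t_{\theta\varphi}=(t_\varphi\theta^*)\cdot(\varphi^*t_\theta),\qquad
\theta^*u_k=(u_l\theta^*)\cdot(t_\theta p_k),\qquad
u_kt_k=\id.
\]
Since $p$ is strict, it sends both sides of each equation to an identity. Since $p$ is
levelwise faithful, the equations hold.
\end{proof}

\section{Rigidification by marked simplices}\label{rigid}

In this section we make the Segal maps invertible by adding isomorphic copies of the
simplices of $X$.

\begin{proposition}\label{Q}
For every weakly globular $X$ there is a surjective equivalence $q\colon QX\to X$ with
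$QX\in\WGDbl$.
\end{proposition}

\begin{proof}
An object of $(QX)_k$ is a triple $(n,x,\psi)$, where $n\geq0$, $x$ is an object of
$X_n$, and $\psi\colon[k]\to[n]$ is a map in $\Delta$. The arrows are given by
\[
(QX)_k\bigl((n,x,\psi),(n',x',\psi')\bigr)=X_k(\psi^*x,\psi'^*x'),
\]
and are composed as in $X_k$. A map $\theta\colon[l]\to[k]$ acts on objects by
$(n,x,\psi)\mapsto(n,x,\psi\theta)$, and on arrows as it does in $X$. Since
$(\psi\theta)^*=\theta^*\psi^*$, this defines a simplicial object $QX$ and a strict
map $q$ with $q_k(n,x,\psi)=\psi^*x$. Each $q_k$ is fully faithful by construction,
and surjective on objects because $q_k(k,x,\id)=x$. By Lemma \ref{lemma} a), $QX$ is
weakly globular.

It remains to see that the Segal map $\eta_k$ of $QX$ is an isomorphism. It is fully
faithful, because its composite with a faithful inclusion is the equivalence
$\hat\eta_k$. An object of its codomain is a string of $k$ objects of $(QX)_1$ with
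matching endpoints. These must all have the same $n$ and $x$, so the string amounts
to a pair $(n,x)$ and a chain $i_0\leq\dots\leq i_k$ in $[n]$. This is exactly an
object of $(QX)_k$. Hence $\eta_k$ is also bijective on objects.
\end{proof}

\begin{remark}
A horizontal arrow of $QX$ is a simplex $x$ with two marked vertices $i\leq j$, and
the composite of $(x;i,j)$ with $(x;j,m)$ is $(x;i,m)$. For the marked paths of
\cite[\S5.3]{PP} one has to choose composites and comparison cells. No choice is
needed here, since the simplex $x$ already contains them.
\end{remark}

\section{Discretization and the biequivalence}\label{discr}

In this section we make $X_0$ discrete by deleting isomorphic copies of the constant
simplices. Theorem A follows by combining this with the previous section.

\subsection{Deleting constant simplices}
Let $c_k\colon X_0\to X_k$ be induced by the unique map $[k]\to[0]$. It has a
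retraction, so it is injective on objects. Also $\theta^*c_k=c_l$ for every
$\theta\colon[l]\to[k]$.

\begin{proposition}\label{D}
For every weakly globular $X$ there is a surjective equivalence $r\colon X\to DX$ with
$DX\in\Ta$.
\end{proposition}

\begin{proof}
Choose an object in each component of $X_0$, and write $\bar a$ for the one in the
component of $a$. Since $\gamma$ is an equivalence, there is a unique arrow
$v_a\colon a\to\bar a$, and it is invertible. For each object $x$ of $X_k$ define an
isomorphism $\varepsilon_x\colon x\to\bar x$ by
\[
\varepsilon_x=
\begin{cases}
c_k(v_a)\colon c_ka\to c_k\bar a&\text{if }x=c_ka,\\
\id_x&\text{if $x$ is not in the image of }c_k.
\end{cases}
\]
Let $(DX)_k$ be the full subcategory of $X_k$ on the objects $\bar x$. In particular,
$(DX)_0$ is discrete. Define $r_k\colon X_k\to(DX)_k$ by
\[
r_k(x)=\bar x,\qquad r_k(f\colon x\to y)=\varepsilon_y\,f\,\varepsilon_x^{-1}.
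\]
This functor is fully faithful. It restricts to the identity on $(DX)_k$, because
$\varepsilon_{\bar x}$ is an identity. For $v\colon a\to b$ in $X_0$, the arrow
$r_kc_k(v)=c_k(v_b\,v\,v_a^{-1})$ is an identity, because $\bar a=\bar b$ has no other
endomorphism.

Now let $\theta\colon[l]\to[k]$. Each $\theta^*(\varepsilon_x)$ is an identity or has
the form $c_l(v_a)$, so $r_l\theta^*(\varepsilon_x)$ is an identity. Applying
$r_l\theta^*$ to the definition of $r_k$ therefore gives, on objects and on arrows,
\begin{equation}\label{key}
r_l\,\theta^*\,r_k=r_l\,\theta^*.
\end{equation}
Let $DX(\theta)$ be the restriction of $r_l\theta^*$ to $(DX)_k$. Then $DX(\id)=\id$,
and for $\varphi\colon[m]\to[l]$ equation \eqref{key} gives, on $(DX)_k$,
\[
DX(\varphi)\,DX(\theta)=r_m\varphi^*r_l\theta^*=r_m\varphi^*\theta^*=DX(\theta\varphi).
\]
So $DX$ is a simplicial object, and \eqref{key} says that $r\colon X\to DX$ is a strict
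map. It is a surjective equivalence, and so $DX$ is weakly globular by
Lemma \ref{lemma} a).
\end{proof}

\subsection{The biequivalence}
As usual, a \emph{biequivalence} is a homomorphism of 2-categories that is an
equivalence on each hom-category and is surjective on objects up to equivalence.

\begin{theorem}\label{main}
The assignment $X\mapsto DX$ extends to a biequivalence
\[
D\colon(\WGDbl)_{\ps}\longrightarrow(\Ta)_{\ps},
\]
and $DQZ\simeq Z$ for every $Z\in\Ta$.
\end{theorem}

\begin{proof}
For $X\in\WGDbl$, apply Lemma \ref{lemma} b) to $r_X\colon X\to DX$ to obtain $t_X$ and
$u_X$. On 1-cells $F\colon X\to Y$ and on 2-cells $\alpha$ between them, put
\[
DF=r_Y\,F\,t_X,\qquad D\alpha=r_Y\,\alpha\,t_X.
\]
Then $D(\id)=\id$, and for $G\colon Y\to W$ we have natural invertible 2-cells
\[
r_W\,G\,u_Y\,F\,t_X\colon DG\,DF\Rightarrow D(GF).
\]
These make $D$ a homomorphism: the associativity axiom is the interchange law, and the
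unit axioms hold because $r_Yu_Y$ and $u_Yt_Y$ are identities.

Both 2-categories are full in $\Ps$, and $r_Y$ and $t_X$ are equivalences, so $D$ is an
equivalence on hom-categories. For $Z\in\Ta$, Propositions \ref{Q} and \ref{D} give
$QZ\in\WGDbl$ and surjective equivalences
\[
Z\xleftarrow{\ q\ }QZ\xrightarrow{\ r\ }DQZ.
\]
Hence $Z\simeq DQZ$ in $(\Ta)_{\ps}$, by Lemma \ref{lemma} b).
\end{proof}

This proves Theorem A. Conjugating by the equivalences $q$ in the same way makes $Q$ a
homomorphism $(\Ta)_{\ps}\to(\WGDbl)_{\ps}$, pseudo-inverse to $D$.

\begin{remark}\label{naive}
The discretization in \cite[Proposition 4.9]{PP} changes level $0$ only. It uses the
faces $\gamma d_i\colon X_1\to X_0^d$ and the degeneracy
$s_0\gamma'\colon X_0^d\to X_1$, where $\gamma'$ picks the representatives. The
simplicial identity $d_0s_1=s_0d_0$ on $X_1$ then reads $d_0s_1=s_0\gamma'\gamma d_0$.
Evaluated at $s_0a$, it says that $s_0a=s_0\bar a$, which fails for some $a$ unless
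$X_0$ is discrete. This is why we delete simplices in every dimension.
\end{remark}

\begin{remark}
The argument for \eqref{key} shows that any functor on $X_k$ sending all the arrows
$c_k(v)$ to identities factors uniquely through $r_k$. So $(DX)_k$ is the pushout of
$\gamma$ along $c_k$, and up to isomorphism it is independent of the choices made.
That $r_k$ is an equivalence is thus an instance of left properness of the canonical
model structure on $\Cat$ \cite{JT}, which we have checked by hand in this case.
\end{remark}

\section{Bicategories and homotopy 2-types}\label{appl}

In this section we combine our constructions with two published theorems on
Tamsamani's model. None of this is needed for Theorem A.

\subsection{Bicategories}
Let $\NHom$ be the 2-category of bicategories, normal homomorphisms and icons. By
\cite[Theorem 7.3]{LP}, the 2-nerve $N\colon\NHom\to(\Ta)_{\ps}$ is a biequivalence.
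Together with Theorem \ref{main}, this recovers the comparison of \cite[\S5]{PP}.

\begin{corollary}
The composite $QN\colon\NHom\to(\WGDbl)_{\ps}$ is a biequivalence.
\end{corollary}

\subsection{Strict maps and groupoidal objects}
Let $X$ be weakly globular. By \eqref{induced}, the sets of isomorphism classes of
objects of the $X_k$ form the nerve of a category $\Pi_0X$. One calls $X$
\emph{groupoidal} if $\Pi_0X$ and all the $X_{(a,b)}$ are groupoids. A strict map
$F\colon X\to Y$ of weakly globular objects is a \emph{2-equivalence} if $\Pi_0F$ and
all the functors $X_{(a,b)}\to Y_{(Fa,Fb)}$ are equivalences. Part b) below recovers the
two-dimensional case of the comparison in \cite{Pn,Pbook}.

\begin{proposition}\label{strict}\
\begin{itemize}
\item[a)] The constructions $Q$ and $D$ are functorial on strict maps of weakly
globular objects, and $q$ and $r$ are natural.
\item[b)] They induce an equivalence between the localizations of $\Ta$ and $\WGDbl$
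at the 2-equivalences.
\item[c)] This equivalence and the biequivalence of Theorem \ref{main} both restrict
to groupoidal objects.
\end{itemize}
\end{proposition}

\begin{proof}
a) Let $F\colon X\to Y$ be strict. Let $(QF)_k$ send $(n,x,\psi)$ to $(n,F_nx,\psi)$ and
act on arrows by $F_k$. This is functorial in $F$, and $q\,QF=Fq$. Since
$F_kc_k=c_kF_0$, the argument for \eqref{key} gives $r_kF_kr_k=r_kF_k$. So the
restriction $(DF)_k$ of $r_kF_k$ is the unique functor with $(DF)_kr_k=r_kF_k$. As each
$r_k$ is surjective on objects and on arrows, $DF$ is a strict map and is functorial in
$F$.

b) A surjective equivalence induces a bijection on $X_0^d$, equivalences on the
$X_{(a,b)}$, and an isomorphism on $\Pi_0$. Hence $q$ and $r$ are 2-equivalences, and
by their naturality $Q$ and $D$ preserve 2-equivalences. The functor $D$ is the
identity on $\Ta$. For $Z\in\Ta$ and $X\in\WGDbl$ we therefore have natural
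2-equivalences
\[
DQZ\xrightarrow{\ Dq\ }Z\quad\text{in }\Ta,\qquad
X\xleftarrow{\ q\ }QX\xrightarrow{\ Qr\ }QDX\quad\text{in }\WGDbl,
\]
and these become isomorphisms in the localizations.

c) By the first sentence of the proof of b), $QX$ and $DX$ are groupoidal exactly when
$X$ is.
\end{proof}

Tamsamani \cite{Tam} proved that the groupoidal objects of $\Ta$, localized at the
2-equivalences, form a category equivalent to the homotopy category of 2-types. We
conclude:

\begin{corollary}
The category of groupoidal weakly globular double categories and strict maps, localized
at the 2-equivalences, is equivalent to the homotopy category of 2-types.
\end{corollary}

\end{document}
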